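# A positive and conserving triplet theory of the quenched unitary Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three-body correlations drive a Bose gas quenched to unitarity out of its prethermal stage. The cumulant theories used to describe this process either violate energy conservation or generate negative occupations. We derive from an action principle a two-channel triplet theory that does neither. Its populations agree with the exact many-body dynamics through third order in the density, an order at which the resonance triplet model violates a quantum Cauchy-Schwarz inequality. We prove that the solution exists for all times and converges when the momentum cutoff is removed at fixed resonance length. We also prove that its momentum distribution approaches Tan's $k^{-4}$ law at every time, with a remainder too small to contain an Efimovian $k^{-5}$ term. The theory needs no larger correlation functions than those already used in simulations.

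---

*Introduction.*— Practical descriptions of quantum many-body dynamics keep a few low-order correlation functions and discard the rest. At the Gaussian level, the retained correlations belong to an actual quantum state. Beyond that level there is no such guarantee. Closures can then predict negative spectra or probabilities, as is known from turbulence [1] and from bosonic density-matrix hierarchies [2].

This difficulty is acute for a Bose-Einstein condensate quenched to unitarity [3,4]. Few-body solutions describe the earliest times [5–7] and Gaussian theories describe the prethermal stage [8,9], but the departure from that stage requires non-Gaussian correlations. Single-channel triplet theories include them at the cost of energy conservation [10,11].

Van de Kraats, Ahmed-Braun, Colussi and Kokkelmans restored conservation in their two-channel *resonance triplet model* (RTM), which captures the observed departure [12]. To our knowledge it remains the most complete theory of this regime. Its authors report, however, negative occupations near a cutoff-dependent momentum, and condensed fractions that add up to more than one. They trace this to an omitted cumulant whose inclusion would couple in still higher correlations.

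In this Letter we construct a closed triplet theory with four properties:

1. It conserves energy and atom number, and its correlations obey quantum positivity at all times.
2. Its populations are exact through third order in the density.
3. It has a zero-range limit at every density and time.
4. It obeys Tan's tail relation, with an error bound uniform in the cutoff.

We show that the RTM is neither positive nor exact at third order, even at momenta far below the cutoff. All results are analytical, and the proofs are in the Supplementary Material.

*Model.*— We set $\hbar=m=1$ and $\varepsilon_k=k^2/2$, and use the Hamiltonian of Ref. [12],

$$
\hat H=\sum_{\mathbf k}\Big[\varepsilon_k\hat a^\dagger_{\mathbf k}\hat a_{\mathbf k}+\Big(\frac{\varepsilon_k}{2}+\nu\Big)\hat b^\dagger_{\mathbf k}\hat b_{\mathbf k}\Big]+\frac{g}{2\sqrt V}\sum_{\mathbf p,\mathbf q}\zeta(\mathbf p-\mathbf q)\big[\hat b^\dagger_{\mathbf p+\mathbf q}\hat a_{\mathbf p}\hat a_{\mathbf q}+\text{h.c.}\big].\tag{1}
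$$

Here $\hat a$ and $\hat b$ annihilate atoms and closed-channel molecules, and $\zeta(\mathbf p)=\theta(2\Lambda-p)$. At unitarity $g^2=8\pi/R_*$ and $\nu=2\Lambda/\pi R_*$, where $R_*$ is the resonance length [13]. The initial state is a coherent atomic condensate of density $n$.

We write $\int_k$ for $V^{-1}\sum_{\mathbf k}$ or its infinite-volume limit. Labels $1,2,3$ denote momenta with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$. We abbreviate $\zeta_{23}=\zeta(\mathbf k_2-\mathbf k_3)$ and $\omega=\varepsilon_1+\varepsilon_2+\varepsilon_3$. All amplitudes are even under inversion of the momenta.

Instead of setting cumulants to zero, we start from the state

$$
|\Psi\rangle=\hat D\hat S\,e^{\hat T-\hat T^\dagger}|0\rangle,\qquad
\hat T=\sum_{\mathbf k}\beta_k\hat b^\dagger_{\mathbf k}\hat a^\dagger_{-\mathbf k}+\frac1{6\sqrt V}\sum_{\mathbf k_1,\mathbf k_2}\gamma_{123}\,\hat a_1^\dagger\hat a_2^\dagger\hat a_3^\dagger .\tag{2}
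$$

The displacement $\hat D$ shifts $\hat a_0$ by $\sqrt V\psi$ and $\hat b_0$ by $\sqrt V\phi$. The squeezing acts as $\hat S^\dagger\hat a_{\mathbf k}\hat S=u_k\hat a_{\mathbf k}+v_k\hat a^\dagger_{-\mathbf k}$, with $|u|^2-|v|^2=1$. The amplitudes $\beta$ and $\gamma$, the latter fully symmetric, describe closed- and open-channel triples.

Our only approximation is to expand the action $\int dt\,\langle\Psi|i\partial_t-\hat H|\Psi\rangle$ to second order in $\hat T$, keeping $\hat D$ and $\hat S$ to all orders. Both ingredients have precedents. Cubic corrections to Gaussian or condensed states are used for dilute Bose gases [14]. Actions quadratic in cluster amplitudes, with an optimized reference state, are used for electron dynamics [15].

Define the triple densities and their one-atom marginal,

$$
N_\beta=\int_k|\beta_k|^2,\qquad N_\gamma=\frac16\int_1\!\int_2|\gamma_{123}|^2,\qquad \rho_1=|\beta_1|^2+\frac12\int_2|\gamma_{123}|^2 .\tag{3}
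$$

The second-order cumulants are then

$$
\begin{aligned}
n^a_k&\equiv\langle\hat a^\dagger_{\mathbf k}\hat a_{\mathbf k}\rangle_c=|v_k|^2(1+2\rho_k)+\rho_k, &
\kappa^a_k&\equiv\langle\hat a_{\mathbf k}\hat a_{-\mathbf k}\rangle_c=u_kv_k(1+2\rho_k),\\
n^m_k&\equiv\langle\hat b^\dagger_{\mathbf k}\hat b_{\mathbf k}\rangle_c=|\beta_k|^2, &
\kappa^{am}_k&\equiv\langle\hat b_{\mathbf k}\hat a_{-\mathbf k}\rangle_c=u_k\beta_k,\\
\chi_k&\equiv\langle\hat b^\dagger_{\mathbf k}\hat a_{\mathbf k}\rangle_c=v_k\beta_k^* .
\end{aligned}\tag{4}
$$

The cumulants $\langle\hat b^\dagger\hat a\hat a\rangle_c$ and $\langle\hat a^\dagger\hat a^\dagger\hat a\rangle_c$, which the RTM omits, are nonzero here. They are algebraic functions of the amplitudes and need no equations of their own.

The action is stationary when (Sec. I)

$$
\begin{aligned}
i\dot\psi&=g\phi\psi^*+g\int_k\zeta(\mathbf k)v_k^*\beta_k,\\
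i\dot\phi&=\nu\phi+\frac g2\Big[\psi^2+\int_k\zeta(2\mathbf k)\kappa^a_k\Big],\\
i\dot u_k&=\Delta_kv_k^*-B_k^*v_k,\\
i\dot v_k&=k^2v_k+\Delta_ku_k^*+B_ku_k,\\
i\dot\beta_1&=\big(\tfrac34k_1^2+\nu\big)\beta_1+g\zeta(\mathbf k_1)\psi v_1+\frac g2\int_2\zeta_{23}u_2u_3\gamma_{123},\\
i\dot\gamma_{123}&=\omega\,\gamma_{123}+g\sum_{\rm cyc}\zeta_{23}u_2^*u_3^*\beta_1 .
\end{aligned}\tag{5}
$$

Here $\Delta_k=g\zeta(2\mathbf k)\phi$, and the triples act back on the pairs through

$$
B_k=\frac{u_k^*X_k+v_kY_k^*}{\rho_k+\frac12},\qquad X_k=g\zeta(\mathbf k)\psi^*\beta_k,\qquad Y_1=g\int_2\zeta_{12}u_2^*\beta_3\gamma^*_{123}.\tag{6}
$$

Initially $\psi=\sqrt n$ and $u=1$, and all other amplitudes vanish.

Freezing $\beta=\gamma=0$ gives the resonance doublet model [9]. In vacuum, the last two equations form the two-channel three-body Schrödinger equation [12,13], so the Efimov spectrum is retained. As in the RTM, the largest array is the three-atom amplitude.

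*Prethermal departure.*— The action is invariant under time translations and global phase rotations. The energy is therefore conserved, and so is

$$
n=|\psi|^2+\Big[2|\phi|^2+\int_k|v_k|^2(1+2\rho_k)\Big]+3(N_\beta+N_\gamma).\tag{7}
$$

This divides the atoms into nonnegative single, pair and triple contributions.

In Sec. II we prove that the solution exists for all times and satisfies

$$
0\le n^a_k(t)\le\sinh^2\!\Big(t\sqrt{12\pi n/R_*}\Big)\tag{8}
$$

for every $k$ and $\Lambda$. Positivity is not limited to the occupations. At any time, all moments up to third order can be reproduced to arbitrary accuracy by a density operator.

Equation (4) also gives a direct measure of the departure from Gaussian dynamics,

$$
\big(n^a_k+\tfrac12\big)^2-|\kappa^a_k|^2=\big(\rho_k+\tfrac12\big)^2,\qquad \int_k\rho_k=N_\beta+3N_\gamma .\tag{9}
$$

In the doublet model, the left-hand side of the first identity stays at $1/4$ for each $k$. These constants of motion are the ones that constrain the prethermal stage. In the present theory their violation, measured by $\rho_k$, counts the open-channel atoms that belong to triples. The connection between the departure and lossless three-body correlations, found numerically in Ref. [12], thus takes the form of an identity.

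*Correlations at third order in the density.*— To test the closure against Eq. (1), we expand both dynamics in powers of $n$ at fixed time. In Sec. IV we prove that

$$
|\psi|^2,\quad|\phi|^2,\quad n^a_k,\quad n^m_k\quad\text{differ from their exact values by }O(n^4).\tag{10}
$$

This holds for every $t$, $V$, $\Lambda$ and $R_*$, and is nonperturbative in $g$. The order $n^3$ is the first at which $\rho_k$ appears. Equation (9) therefore gives the leading departure of the exact dynamics as well.

The RTM fails this test. Every quantum state satisfies

$$
|\kappa^{am}_k|^2\le n^m_k(1+n^a_k).\tag{11}
$$

We show that the $n^3$ coefficient of $n^m_k$ in the RTM tends to zero as $\Lambda\to\infty$, on any fixed range of momenta. That of $|\kappa^{am}_k|^2$ does not. Inequality (11) is thus violated at momenta that do not grow with the cutoff.

The atomic distribution is affected too. Define $\rho_k$ by the first identity in Eq. (9), take $\Lambda\to\infty$, and integrate over $k$. At order $n^3$,

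$$
\int_k\rho_k^{\rm RTM}=2N_\beta+2N_\gamma,\qquad\text{whereas}\qquad\int_k\rho_k^{\rm exact}=N_\beta+3N_\gamma .\tag{12}
$$

When the triples lie mainly in the open channel, the RTM gives two thirds of the leading departure.

*Zero-range limit and asymptotics.*— We now take infinite volume and fix arbitrary $n$, $R_*>0$ and a final time $t_m$. In Sec. V we prove that $\psi,\phi,u-1,v,\beta,\gamma$ converge in mean square as $\Lambda\to\infty$, uniformly on $[0,t_m]$. Positivity and both conservation laws survive in the limit. The limiting theory contains only the lengths $n^{-1/3}$ and $R_*$.

The same estimates control the tail of the momentum distribution. In Sec. VI we prove that, for $t\le t_m$,

$$
\int_{k\le\Lambda/2}\Big[k^2\sqrt{n^a_k(t)}-\sqrt{\mathcal C_2(t)}\Big]^2\le K,\qquad \mathcal C_2=\frac{8\pi}{R_*}\big(|\phi|^2+N_\beta\big).\tag{13}
$$

The constant $K$ depends on $n$, $R_*$ and $t_m$ but not on $\Lambda$, and the bound also holds at $\Lambda=\infty$. On a shell $p\le k\le2p$ within this range, the root-mean-square deviation of $k^2\sqrt{n^a_k}$ from $\sqrt{\mathcal C_2}$ is therefore $O(p^{-3/2})$.

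Tan's law [16] thus holds before, during and after the departure. Its coefficient obeys the known relation between the contact and the total closed-channel density [17], including the molecules contained in triples.

Reference [12] compared its distributions with the form $\mathcal C_2/k^4+\mathcal C_3F(k)/k^5$, with $F$ log-periodic [18], and left open whether this applies at larger momenta. In the present theory it cannot be the true asymptote unless $\mathcal C_3=0$. The second term would make the bracket in Eq. (13) decay no faster than $1/k$, which is not square integrable. The Efimovian term can describe at most an intermediate window. This is consistent with the known suppression of the Efimov attraction at distances below $R_*$ [13].

*Conclusion.*— Truncating the action gives a triplet theory that is conserving, positive, exact through third order in the density, and has a zero-range limit with Tan's tail.

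The theory remains an approximation. It omits recombination and connected four-body correlations, including the molecular pairing field that Ref. [12] kept and found negligible. Equation (10) concerns Taylor coefficients and is not an error bound at intermediate times. Our constants are not uniform as $R_*\to0$. We have not solved Eqs. (5) numerically, so their comparison with experiment [3,4] remains to be made.

---

# Supplementary Material

## I. ACTION AND EQUATIONS OF MOTION

Let $\hat O$ be a normally ordered product of one, two or three mode operators. The state $\hat T^2|0\rangle$ contains at least four quanta, and $\hat T^\dagger\hat T|0\rangle\propto|0\rangle$. To second order, the expectation of $\hat O$ in $e^{\hat T-\hat T^\dagger}|0\rangle$ is therefore $\langle0|(1+\hat T^\dagger)\hat O(1+\hat T)|0\rangle$. Up to conjugation, the nonzero values are

$$
\langle\hat a^\dagger\hat a\rangle=\rho,\quad\langle\hat b^\dagger\hat b\rangle=|\beta|^2,\quad\langle\hat b\hat a\rangle=\beta,\quad
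\langle\hat a_1\hat a_2\hat a_3\rangle=\frac{\gamma_{123}}{\sqrt V},\quad
\langle\hat b^\dagger_{-\mathbf k_1}\hat a_2\hat a_3\rangle=\frac{\beta_1^*\gamma_{123}}{\sqrt V}.\tag{S1}
$$

Applying $\hat S$ and $\hat D$ gives Eq. (4) and the energy density

$$
\begin{aligned}
\mathcal E={}&\nu|\phi|^2+\int_k\big[\varepsilon_kn^a_k+(\tfrac12\varepsilon_k+\nu)n^m_k\big]\\
&+g\,\mathrm{Re}\Big[\phi^*\psi^2+\phi^*\!\int_k\zeta(2\mathbf k)\kappa^a_k+2\psi\!\int_k\zeta(\mathbf k)\chi_k+\int_1\!\int_2\zeta_{23}u_2u_3\beta_1^*\gamma_{123}\Big].
\end{aligned}\tag{S2}
$$

Differentiating $\hat S^\dagger\hat a\hat S$ shows that the number-conserving part of $i\hat S^\dagger\partial_t\hat S$ is $\sum_{\mathbf k}\mathrm{Re}[i(u^*\dot u+v^*\dot v)](\hat a^\dagger_{\mathbf k}\hat a_{\mathbf k}+\frac12)$, up to a total derivative. The other part has zero expectation by Eq. (S1). With $w=\rho+\frac12$, the Lagrangian density is

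$$
\mathcal L=\mathrm{Re}\;i\Big[\psi^*\dot\psi+\phi^*\dot\phi+\int_kw\,(u^*\dot u+v^*\dot v)+\int_k\beta^*\dot\beta+\frac16\int_1\!\int_2\gamma^*\dot\gamma\Big]-\mathcal E .\tag{S3}
$$

We verify that solutions of Eqs. (5) make the action stationary. Direct differentiation using Eqs. (5) gives

$$
\partial_t(|u|^2-|v|^2)=0,\qquad\dot w=2\,\mathrm{Im}\,Z,\qquad Z\equiv X^*v+u^*Y.\tag{S4}
$$

Variation of $\psi^*$ and $\phi^*$ gives the first two of Eqs. (5). With a real multiplier $\mu_k$ for the constraint, variation of $u^*$ and $v^*$ gives

$$
\begin{aligned}
iw\dot u&=w(\varepsilon u+\Delta v^*)+Y-(\mu+\tfrac i2\dot w)u,\\
iw\dot v&=w(\varepsilon v+\Delta u^*)+X+(\mu-\tfrac i2\dot w)v.
\end{aligned}\tag{S5}
$$

The multiplier is free because a phase can be moved between $\hat S$ and $\hat T$. We choose $\mu=w\varepsilon+\mathrm{Re}\,Z$. The constraint implies $Y-Zu=-wB^*v$ and $X+Z^*v=wBu$, so Eqs. (S5) become the third and fourth of Eqs. (5).

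When $\beta^*$ and $\gamma^*$ are varied, the dependence on $\rho_k$ assigns to each atom the energy

$$
\varepsilon(1+2|v|^2)+2\,\mathrm{Re}(\Delta^*uv)-\mathrm{Re}\big[i(u^*\dot u+v^*\dot v)\big]=\varepsilon ,
$$

where we used the equations for $u$ and $v$. The explicit dependence of Eq. (S2) on $\beta$ and $\gamma$ supplies the remaining terms of the last two equations.

Since $\mathcal L$ is autonomous and its first term is linear in the velocities, $\mathcal E$ is conserved. Its value for the quench is zero. The Lagrangian is also invariant when $\psi$ is multiplied by $e^{i\vartheta}$, $(\phi,v)$ by $e^{2i\vartheta}$ and $(\beta,\gamma)$ by $e^{3i\vartheta}$. The Noether charge is Eq. (7).

## II. GLOBAL EXISTENCE AND POSITIVITY

### A. Bound on the occupations

If $k_1\le2\Lambda$ and $\zeta_{23}\neq0$, then $k_2,k_3\le2\Lambda$. Hence $u-1,v,\beta,\gamma$ remain supported at momenta below $2\Lambda$. On bounded functions with this support, Eqs. (5) form a locally Lipschitz ordinary differential equation, because $w\ge\frac12$. A unique solution exists as long as it stays bounded.

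Differentiating $n^a+\frac12=w(|u|^2+|v|^2)$ gives

$$
\dot n^a_k=2\,\mathrm{Im}\big(\Delta_k\kappa_k^{a*}+v_k^*X_k+u_k^*Y_k\big).\tag{S6}
$$

Let $M=\sup_kn^a_k$. Equation (4) implies

$$
|\kappa^a|^2\le M(M+1),\qquad|v\beta|\le M/2,\qquad|u|^2\le1+M,\qquad|u|^2\rho\le M .
$$

The Cauchy-Schwarz inequality gives $|Y_k|^2\le2g^2(1+M)N_\beta\,\rho_k$. Therefore

$$
\dot n^a_k\le2g\sqrt{M(M+1)}\,\Big(|\phi|+\tfrac12|\psi|+\sqrt{2N_\beta}\Big).
$$

By Eq. (7), $|\psi|^2+2|\phi|^2+3N_\beta\le n$. The last bracket is thus at most $\sqrt{17n/12}<\sqrt{3n/2}$. With $c=g\sqrt{3n/2}$ we obtain $M(t)\le2c\int_0^t\sqrt{M(M+1)}\,dt'$. Comparison with the maximal solution $\sinh^2ct$ proves Eq. (8).

This bounds $u$, $v$ and $\beta$. The last of Eqs. (5) then bounds $\gamma$, so the solution is global.

### B. Realization by a quantum state

Take finite $V$, so that finitely many modes are involved. Given first and second moments belong to a Gaussian state if and only if the Gram matrix $\langle\hat\xi_i^\dagger\hat\xi_j\rangle$ of the centered creation and annihilation operators is positive semidefinite [19]. For Eq. (S1) this matrix splits into the blocks

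$$
\begin{pmatrix}\rho&\beta^*\\ \beta&1+|\beta|^2\end{pmatrix},\qquad
\begin{pmatrix}|\beta|^2&\beta^*\\ \beta&1+\rho\end{pmatrix}.
$$

Both are positive semidefinite, because $\rho\ge|\beta|^2$.

The third cumulants define a real symmetric tensor on phase space. Any such tensor is a finite sum of cubes, $\sum_j\mathbf e_j^{\otimes3}$. Displace the Gaussian state by $\sum_jx_j\mathbf e_j$, where the $x_j$ are independent random numbers with mean zero, third moment one and variance $\delta$. Two-point distributions with these moments exist for every $\delta>0$.

Cumulants add under this mixing. The resulting state has the required first and third moments, and its second moments are correct up to $O(\delta)$. Conjugation with $\hat D\hat S$ completes the construction.

## III. FEW-BODY OPERATORS

The linear part of Eqs. (5) consists of the vacuum two- and three-body Hamiltonians,

$$
\begin{aligned}
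h_2(\phi,v)&=\Big(\nu\phi+\frac g2\int_k\zeta(2\mathbf k)v_k,\;\;k^2v_k+\Delta_k\Big),\\
h_3(\beta,\gamma)&=\Big((\tfrac34k^2+\nu)\beta+A\gamma,\;\;\omega\gamma+A^\dagger\beta\Big).
\end{aligned}\tag{S7}
$$

Here $(A\gamma)_1=\frac g2\int_2\zeta_{23}\gamma_{123}$ and $A^\dagger\beta=g\sum_{\rm cyc}\zeta_{23}\beta_1$. The operators are self-adjoint for the squared norms $|\phi|^2+\frac12\int_k|v|^2$ and $N_\beta+N_\gamma$, respectively.

We remove their cutoff, in infinite volume, by the Schur-complement method familiar from Lee-type models [20]. For $\lambda>0$, put $G=(\omega+\lambda)^{-1}A^\dagger$ and $s_k^2=\frac34k^2+\lambda$. Then

$$
(h_3+\lambda)^{-1}=\begin{pmatrix}1&0\\-G&1\end{pmatrix}\begin{pmatrix}(d-W)^{-1}&0\\0&(\omega+\lambda)^{-1}\end{pmatrix}\begin{pmatrix}1&-G^\dagger\\0&1\end{pmatrix},\tag{S8}
$$

where the multiplication operator $d$ and the exchange kernel $W$ are

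$$
d_k=s_k^2+\frac{2s_k}{\pi R_*}\arctan\frac\Lambda{s_k},\qquad W_{12}=\frac{g^2\zeta_{23}\zeta_{31}}{\omega+\lambda}.\tag{S9}
$$

The divergence of $\nu$ has cancelled in $d_k$.

With $\mathbf q=(\mathbf k_2-\mathbf k_3)/2$, we have $\omega+\lambda=q^2+s_1^2$ and $\int_q(q^2+s^2)^{-2}=1/8\pi s$. Thus $G$ is bounded and converges in norm as $\Lambda\to\infty$. The same integral bounds a Hilbert-Schmidt norm,

$$
\|Wd^{-1}\|_{\rm HS}^2\le\frac{g^4}{8\pi}\int_ks_k^{-5}\propto\frac{g^4}\lambda .
$$

Fix $\lambda$ so that $\|Wd^{-1}\|\le\frac12$ for all $\Lambda$. By dominated convergence, $Wd^{-1}$ converges in Hilbert-Schmidt norm. Also, $d_k^{-1}$ converges uniformly in $k$. Hence $(d-W)^{-1}=d^{-1}(1-Wd^{-1})^{-1}$ converges in norm to an injective operator.

The limit of Eq. (S8) is bounded, self-adjoint and injective. It is therefore the resolvent of a self-adjoint operator. The same argument applies to $h_2$, with $s^2=\lambda$ and $W=0$. Consequently $e^{-ih_2t}$ and $e^{-ih_3t}$ converge strongly, uniformly on bounded time intervals [21].

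Finally, if $(h_3+\lambda)(\beta,\gamma)=(f_\beta,f_\gamma)$, then $d\beta=(1-Wd^{-1})^{-1}(f_\beta-G^\dagger f_\gamma)$. This gives

$$
\|k^2\beta\|\le C\,\|(h_3+\lambda)(\beta,\gamma)\|.\tag{S10}
$$

Here and below, $C$ denotes constants independent of $\Lambda$, and unlabelled norms are $L^2$ norms.

## IV. DENSITY EXPANSION

### A. Comparison with the exact dynamics

Fix $V$, $\Lambda$ and $t$, and expand in $\eta=\sqrt n$. Count a molecule as two atoms. Since $\hat H$ conserves atom number, the $p$-atom component of the exact state is $O(\eta^p)$. In particular, the exact condensate amplitudes are $\psi=O(\eta)$ and $\phi=O(\eta^2)$.

Remove these condensates by a displacement, and call the $p$-atom components of the result $\Psi_p$. Each atom added by the displacement costs a factor $\eta$, so still $\Psi_p=O(\eta^p)$.

The condition $\langle\hat a_0\rangle=\sum_p\langle\Psi_p|\hat a_0|\Psi_{p+1}\rangle=0$ now forces $\Psi_1=O(\eta^5)$. Likewise, $\langle\hat b_0\rangle=0$ forces the molecular part of $\Psi_2$ to be $O(\eta^6)$. After a choice of phase, $\Psi_0=[1+O(\eta^4)]|0\rangle$.

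For the exact state, let $\kappa$, $\beta$ and $\gamma$ stand for $\kappa^a$, $\kappa^{am}$ and $\sqrt V\langle\hat a\hat a\hat a\rangle_c$. It follows that

$$
\Psi_2=\tfrac12\sum_{\mathbf k}\kappa_k\hat a^\dagger_{\mathbf k}\hat a^\dagger_{-\mathbf k}|0\rangle+O(\eta^6),\qquad\Psi_3=\hat T|0\rangle+O(\eta^7).
$$

With $\rho$ as in Eq. (3), this implies

$$
n^a=|\kappa|^2+\rho+O(\eta^8),\qquad n^m=|\beta|^2+O(\eta^8),\qquad\chi=\kappa\beta^*+O(\eta^7).\tag{S11}
$$

More generally, a normally ordered fluctuation moment that removes $p$ atoms and adds $p'$ is $O(\eta^{p+p'})$. If $p'=1$ it is $O(\eta^{p+3})$, because $\Psi_1$ is small. The Heisenberg equations therefore read

$$
\begin{aligned}
i\dot\psi&=g\phi\psi^*+g\int_k\zeta(\mathbf k)\kappa^*\beta+O(\eta^7),\\
i\partial_t(\phi,\kappa)&=h_2(\phi,\kappa)+\big(\tfrac g2\psi^2,\;2g\zeta(\mathbf k)\psi^*\beta\big)+O(\eta^6),\\
i\partial_t(\beta,\gamma)&=h_3(\beta,\gamma)+\big(g\zeta(\mathbf k)\psi\kappa,\;0\big)+O(\eta^5).
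\end{aligned}\tag{S12}
$$

In the second line, the remainder consists of $\phi\,n^a$ and $\langle\hat a^\dagger\hat b\hat a\rangle$. In the third, its largest terms are $\psi^*\langle\hat b\hat b\rangle$ and $\psi^*\langle\hat b\hat a\hat a\rangle$.

In our theory, $u=1+O(\eta^4)$, $v=\kappa^a+O(\eta^6)$ and $B=2X+O(\eta^8)$. Equations (4) and (5) thus also reduce to Eqs. (S11) and (S12), with the same initial data.

Now subtract the two copies of Eq. (S12). Suppose that the differences in $\psi$, $(\phi,\kappa)$ and $(\beta,\gamma)$ are $O(\eta^{j+2})$, $O(\eta^{j+1})$ and $O(\eta^j)$. This is true for $j=1$. Integrating the third, second and first lines in that order improves $j$ to $\min(j+2,5)$. Hence the statement holds for $j=5$, and Eq. (S11) gives Eq. (10).

### B. The resonance triplet model

The relevant RTM equations, from the supplement of Ref. [12], are

$$
\begin{aligned}
\dot n^a&=2\,\mathrm{Im}(\Delta\kappa^*)-\dot n^m,\qquad\dot n^m=2g\zeta(\mathbf k)\,\mathrm{Im}(\psi\chi),\\
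i\dot\kappa&=k^2\kappa+\Delta(1+2n^a)+2g\zeta(\mathbf k)\psi^*\kappa^{am},\\
i\dot\chi&=(\tfrac14k^2-\nu)\chi-g\zeta(\mathbf k)(n^a-n^m)\psi^*+\Delta\kappa^{am*}.
\end{aligned}\tag{S13}
$$

We work in infinite volume. In this subsection $\phi,\kappa,\beta,\gamma,\chi$ denote leading Taylor coefficients, of orders $\eta^2,\eta^2,\eta^3,\eta^3,\eta^5$. The first four agree in the RTM and the exact theory. They solve

$$
(i\partial_t-h_2)(\phi,\kappa)=(g/2,\,0),\qquad(i\partial_t-h_3)(\beta,\gamma)=(g\zeta(\mathbf k)\kappa,\,0).\tag{S14}
$$

By Duhamel's formula, these amplitudes and their time derivatives are bounded in norm on finite time intervals, uniformly in $\Lambda$. In addition, $|\kappa_k|\le g\int_0^t|\phi|\,dt'$. By Sec. III, the amplitudes converge as $\Lambda\to\infty$.

The limit of $\beta$ cannot vanish throughout an initial time interval. Otherwise $\gamma$, then $\kappa$, and then $\phi$ would vanish there, contradicting $i\dot\phi(0)=g/2$.

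In the RTM,

$$
i\dot\chi=(\tfrac14k^2-\nu)\chi+f,\qquad f=-g\zeta(\mathbf k)|\kappa|^2+\Delta\beta^* ,
$$

and the bounds above give $\|f\|+\|\dot f\|\le C$. One integration by parts in time shows that $\chi=O(1/\nu)$ in $L^2$ on any fixed ball. The $\eta^6$ coefficient of $n^m$ therefore tends to zero on that ball. Inequality (11) requires this coefficient to be at least $|\beta|^2$. At any time when the limit of $\beta$ is nonzero, Eq. (11) is thus violated within a fixed ball for all sufficiently large $\Lambda$.

At order $\eta^6$, Eq. (9) defines $\rho=n^a-|\kappa^a|^2$. Equations (S13) give, for this coefficient,

$$
\dot\rho^{\rm RTM}=4g\zeta(\mathbf k)\,\mathrm{Im}(\kappa\beta^*)-2g\zeta(\mathbf k)\,\mathrm{Im}\,\chi\;\longrightarrow\;4g\,\mathrm{Im}(\kappa\beta^*).
$$

In the same limit, Eq. (S14) gives $\partial_t(N_\beta+N_\gamma)=2g\int_k\mathrm{Im}(\kappa\beta^*)$. This proves the first part of Eq. (12). The second part follows from Eq. (S11).

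## V. ZERO-RANGE LIMIT OF THE MANY-BODY EQUATIONS

### A. The nonlinear terms

Put $y=u-1$, and regard $z=(\psi,y;\phi,v;\beta,\gamma)$ as a vector in the direct sum $\mathcal H$ of the corresponding Hilbert spaces. Equations (5) become $i\dot z=h_\Lambda z+F_\Lambda(z)$, with $h_\Lambda=0\oplus0\oplus h_2\oplus h_3$. The components $F_\psi$ and $F_y$ are the full right-hand sides of the equations for $\psi$ and $u$. The others are

$$
\begin{aligned}
F_\phi&=\frac g2\Big[\psi^2+\int_k\zeta(2\mathbf k)(y+2u\rho)v\Big],&F_v&=\Delta y^*+Bu,\\
F_\beta&=g\zeta(\mathbf k_1)\psi v_1+\frac g2\int_2\zeta_{23}(u_2u_3-1)\gamma,&F_\gamma&=g\sum_{\rm cyc}\zeta_{23}(u_2^*u_3^*-1)\beta_1 .
\end{aligned}\tag{S15}
$$

Write $|\gamma|_1^2=\int_2|\gamma_{123}|^2$. We use Eqs. (7) and (8), together with $\|\dot y\|\le(g|\phi|+\|B\|_\infty)\|v\|$. They show that for $t\le t_m$ and every finite $\Lambda$, the solution lies in one closed convex set

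$$
\mathcal B=\big\{z:\ \|z\|\le C,\ \text{and}\ |y_k|,|v_k|,|\beta_k|,|\gamma|_k\le C\ \text{for almost all }\mathbf k\big\}.
$$

We claim that $F_\Lambda$ is bounded and Lipschitz on $\mathcal B$ in the norm of $\mathcal H$, uniformly for $\Lambda\le\infty$.

Call a $z$-dependent function of $\mathbf k$ *regular* if it is bounded in $L^2\cap L^\infty$ on $\mathcal B$ and Lipschitz as a map from $\mathcal B$ to $L^2$. The functions $y$, $v$, $\beta$, $|\gamma|_k$, $\rho$ and $(1+2\rho)^{-1}-1$ are regular. Regularity is preserved by sums, products and conjugation, and by multiplication with $\zeta$, $\psi$ or $\phi$. The integral of a product of two regular functions is a bounded Lipschitz scalar.

Two kinds of terms remain. The first is $I_1=\int_2\zeta f_2f'_3\gamma_{123}$, where $f$ is regular and $f'$ is regular or equal to one. It obeys $|I_1|\le\|f\|\|f'\|_\infty|\gamma|_1$. For differences between two points of $\mathcal B$,

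$$
|\delta I_1|\le C\big(\|\delta f\|+\|\delta f'\|\big)|\gamma|_1+C|\delta\gamma|_1 .
$$

So $I$ is regular. Since $u_2u_3-1=y_2+y_3+y_2y_3$, this covers $F_\beta$. It also covers $Y$, and hence $B$.

The second kind is $\zeta\,y_2^*f'_3\beta_1$, which occurs in $F_\gamma$. We estimate two of its factors in $L^2$, always including the one being varied, and the third in $L^\infty$. This works because any two of the three momenta are independent variables. The claim follows.

By dominated convergence, $F_\Lambda(z)\to F_\infty(z)$ for each $z\in\mathcal B$.

### B. Convergence

Let $\Pi$ be the nearest-point projection onto $\mathcal B$, which does not increase distances. The equation

$$
z(t)=z(0)-i\int_0^te^{-ih_\Lambda(t-t')}F_\Lambda\big(\Pi z(t')\big)\,dt'\tag{S16}
$$

has a globally Lipschitz nonlinearity. It therefore has a unique solution $z_\Lambda$ for each $\Lambda\le\infty$. For finite $\Lambda$ this is the solution of Sec. II, since $h_\Lambda z(0)=0$.

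Subtracting the equations for $\Lambda$ and $\infty$ gives

$$
\|z_\Lambda-z_\infty\|(t)\le C\int_0^t\|z_\Lambda-z_\infty\|\,dt'+o(1).
$$

The $o(1)$ term compares the two propagators and nonlinearities along the fixed path $z_\infty$. It vanishes uniformly in $t\le t_m$, by Sec. III and dominated convergence.

Gronwall's inequality gives $z_\Lambda\to z_\infty$. Since $\mathcal B$ is closed, $z_\infty\in\mathcal B$ and $\Pi$ can be dropped. The constraint and Eqs. (4), (7) and (8) pass to the limit.

### C. Regularity and energy

Equation (S16) gives $\|z(\tau)-z(0)\|\le C\tau$. The evolution is autonomous, so Gronwall's inequality also gives $\|z(t+\tau)-z(t)\|\le C\|z(\tau)-z(0)\|$. Hence $\|\dot z_\Lambda\|\le C$. Using the equation of motion and then Eq. (S10),

$$
\|h_\Lambda z_\Lambda\|\le C,\qquad\|k^2\beta\|\le C.\tag{S17}
$$

Resolvent convergence now implies that $z_\infty$ lies in the domain of $h_\infty$, and that $h_\Lambda z_\Lambda\to h_\infty z_\infty$ weakly.

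Equation (S2) can be written as

$$
\mathcal E=\langle z,h_\Lambda z\rangle+\mathrm{Re}\int_k\rho\,v^*(k^2v+\Delta)+\mathcal E' ,
$$

where $\mathcal E'$ contains only terms of the kinds estimated in Sec. V A. The factor $k^2v+\Delta$ is a component of $h_\Lambda z$. Each of the first two terms thus pairs a strongly convergent vector with a weakly convergent one. The energy converges, and remains zero at $\Lambda=\infty$.

## VI. TAIL OF THE MOMENTUM DISTRIBUTION

Fix $k_0>0$. By Eqs. (7) and (8), the ball $k\le k_0$ makes a bounded contribution to Eq. (13). Consider $k_0\le k\le\Lambda/2$, with $\mathbf k=\mathbf k_1$.

By Eq. (S17), the functions

$$
k^2v_k+g\phi,\qquad k^2\beta_k,\qquad r=\omega\gamma+g\sum_{\rm cyc}\zeta_{23}\beta_1\tag{S18}
$$

have uniformly bounded $L^2$ norms in this region.

By Eq. (4), $k^2\sqrt{n^a_k}$ is the length of the vector

$$
P_k=\Big(k^2v_k,\;\;k^2\beta_k,\;\;\frac{k^2\gamma_{123}}{\sqrt2},\;\;k^2v_k\sqrt{2\rho_k}\Big),
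$$

whose third entry is an $L^2$ function of $\mathbf k_2$. We compare it with

$$
Q_k=(-g\phi,\;0,\;-g\,\Xi_k,\;0),\qquad\Xi_k=\frac{k^2(\zeta_{31}\beta_2+\zeta_{12}\beta_3)}{\sqrt2\,\omega}.
$$

The first two entries of $P-Q$ are square integrable by Eq. (S18). So is the fourth, because $\sqrt\rho\in L^2\cap L^\infty$. The third equals $k^2(r-g\zeta_{23}\beta_1)/(\sqrt2\,\omega)$. Since $\omega\ge\frac34k^2$ and $\int_2\omega^{-2}\propto1/k$, its length is at most $C(|r|_k+k^{3/2}|\beta_k|)$. Hence

$$
\int_{k_0\le k\le\Lambda/2}|P_k-Q_k|^2\le C.\tag{S19}
$$

It remains to evaluate $\|\Xi_k\|^2$. Its two diagonal terms add up to $\int_qJ(\mathbf q)|\beta_q|^2$, with

$$
J(\mathbf q)=\frac{\zeta(2\mathbf k+\mathbf q)\,k^4}{(k^2+\mathbf k\cdot\mathbf q+q^2)^2}\le\frac{16}9 .
$$

For $q\le k$ the form factor equals one, and Taylor's theorem gives $|J(\mathbf q)+J(-\mathbf q)-2|\le Cq^2/k^2$. For $q>k$ the same bound follows from the boundedness of $J$. Because $\beta$ is even, the diagonal terms differ from $\|\beta\|^2$ by at most $Ck^{-2}\|\beta\|\|q^2\beta\|$.

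The cross term is at most $\frac{16}9\int_q|\beta_{\mathbf q}\beta_{\mathbf k+\mathbf q}|$. It obeys the same bound, because $k^2\le2q^2+2|\mathbf k+\mathbf q|^2$. Dividing by $\|\Xi_k\|+\|\beta\|$ (the case $\beta=0$ is trivial), we find

$$
\big|\,\|\Xi_k\|-\|\beta\|\,\big|\le Ck^{-2}\|q^2\beta\|\le Ck^{-2}.\tag{S20}
$$

Now $|Q_k|^2=g^2(|\phi|^2+\|\Xi_k\|^2)$ and $\mathcal C_2=g^2(|\phi|^2+\|\beta\|^2)$. The triangle inequality therefore gives

$$
\Big|k^2\sqrt{n^a_k}-\sqrt{\mathcal C_2}\Big|\le|P_k-Q_k|+Ck^{-2}.
$$

Both terms are square integrable over the region, uniformly in $\Lambda$. This proves Eq. (13) for finite $\Lambda$. The case $\Lambda=\infty$ follows from Sec. V B and Fatou's lemma.
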